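\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathrm{d}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\lad}{\mathrm{lad}}
\newcommand{\one}{\mathbf{1}_{(0,1)}}

\begin{document}

\title{Brownian dynamics with short memory:\\ the exact accuracy limit of Markovian embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Generalized Langevin Equation is commonly simplified either by replacing its memory kernel with $N$ exponential modes or by absorbing the memory into an effective mass. For a free Brownian particle with the kernel $2\tau^2/(t+\tau)^3$, Wi\'sniewski and Spiechowicz found numerically that, within a particular family of embeddings, the integrated error of the velocity autocorrelation function is lowest when the mass correction is reproduced. We solve this optimization problem over all rates and amplitudes as the memory time $\tau$ tends to zero. With $L=\ln(1/\tau)$ and any $N=o(L^{3/2})$, the least error is asymptotic to $\tau^2L\,\Phi(N/L)$. The function $\Phi$ is explicit, with $\Phi(0)=1$ and $\Phi(\nu)\sim8\sqrt{\nu}\,e^{-\pi^2\nu}$ for large $\nu$, and a geometric ladder of relaxation times attains the optimum. A memoryless equation with retuned mass and friction is asymptotically $2(1+e^{-2})\approx2.27$ times more accurate than the effective mass approach and than every mass-matched embedding of fixed shape. No linear Markovian model with $o(L)$ variables improves on it at leading order. For every nonnegative kernel with a finite second moment we also find the leading term of the least error at fixed $N$.
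\end{abstract}

\maketitle

\section{Introduction}

When the degrees of freedom of an environment are eliminated, the remaining system acquires memory. For a Brownian particle the outcome is the Generalized Langevin Equation (GLE), with retarded friction and correlated thermal noise \cite{Kubo}. This equation is expensive to integrate directly, so in practice it is replaced by a time-local one.

The usual route is Markovian embedding \cite{Straub,Kupferman}. The kernel is approximated by $N$ exponentials, often with geometrically spaced relaxation times \cite{Goychuk}, and each of them becomes an auxiliary variable. For short memory there is a cheaper alternative, the effective mass approach \cite{WLS,WLS2,Thesis}, which only subtracts the first moment $\Delta m$ of the kernel from the particle mass.

Wi\'sniewski and Spiechowicz \cite{WS} compared these methods for a free particle with a kernel decaying as $t^{-3}$. By scanning a family of geometric embeddings they observed that standard kernel fits can be misleading, whereas matching $\Delta m$ locates the most accurate members of the family. Their findings are numerical, and they do not determine the best accuracy available for a given $N$.

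Rigorous work has addressed neighboring questions. Lang and Lu \cite{LangLu} bounded trajectory errors from above by weighted kernel errors. Brandner \cite{Brandner} constructed memoryless approximations for exponentially bounded kernels. Efficient exponential sums are known for power laws \cite{BH,BM} and for bath correlation functions \cite{Huang}. Darrow \cite{Darrow} proved that the best uniform error of $n$ real exponentials for $t^{-\beta}$ on $[1,\infty)$ is $\exp[-\pi\sqrt{2\beta n}+O(\ln n)]$, and bounded the number of terms needed on finite windows. These estimates leave the prefactor of the error open. They cannot decide between a small embedding and the effective mass, whose errors, as we shall see, differ only by a constant factor.

Our aim is to find the least error of the dynamics itself, up to a factor $1+o(1)$, for the model and the accuracy measure of Ref.~\cite{WS}. In logarithmic time this problem turns out to be related to the optimality of equidistant nodes in periodic quadrature, a classical subject of approximation theory \cite{Motornyi,Zhensykbaev,Babenko}. The main step is to carry that optimality over to the non-periodic dynamical problem with no loss in the constant.

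Section \ref{sec:model} defines the model and the competing schemes. Section \ref{sec:methods} introduces a loss function with a two-sided error guarantee. The results are presented in Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:concl}. Longer proofs are collected in the appendices.

\section{Model}\label{sec:model}

We measure time in units of the velocity relaxation time and velocity in units of the thermal velocity. The GLE for a free particle is then
\begin{equation}
\dot v(t)+\int_0^tK_\rf(t-u)v(u)\,\D u=\eta(t),
\end{equation}
where $\eta$ is centered Gaussian noise with $\langle\eta(t)\eta(u)\rangle=K_\rf(|t-u|)$. We assume $K_\rf\ge0$ and $\int_0^\infty K_\rf\,\D t=1$. The velocity autocorrelation function (VACF) has the Laplace transform \cite{Kubo}
\begin{equation}
\tilde\rho_\rf(s)=1/\zeta_\rf(s),\qquad \zeta_\rf(s)=s+\tilde K_\rf(s).
\end{equation}

\subsection{Approximation schemes}

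An \emph{$N$-mode scheme} is a Langevin equation with mass $m>0$, instantaneous friction $\gamma\ge0$, memory kernel
\begin{equation}
K(t)=\sum_{i=1}^Nc_ie^{-\lambda_it},\qquad c_i\ge0,\quad\lambda_i>0,
\end{equation}
and noise obeying the fluctuation-dissipation theorem. Its VACF is given by
\begin{equation}
\tilde\rho(s)=1/\zeta(s),\qquad\zeta(s)=ms+\gamma+\tilde K(s).
\end{equation}
The total friction $\zeta(0)$ is taken to be positive. The mass correction and the effective mass are
\begin{equation}
\Delta m=\int_0^\infty tK(t)\,\D t,\qquad m^*=m-\Delta m,
\end{equation}
and likewise $m^*_\rf=1-\Delta m_\rf$.

This class contains all three methods of Ref.~\cite{WS}. The white noise approximation has $N=0$ and $m=\gamma=1$. The effective mass approach has $N=0$, $\gamma=1$ and $m=m_\rf^*$. An \emph{ordinary embedding} has $m=1$ and $\gamma=0$.

\subsection{Reference memory kernel}

Section \ref{sec:methods} applies to any reference kernel with $\Delta m_\rf<1/2$. In Sec.~\ref{sec:results}, except for its last subsection, we take the kernel of Ref.~\cite{WS},
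\begin{equation}\label{eq:Kref}
K_\rf(t)=\frac{2\tau^2}{(t+\tau)^3}=\tau^2\!\int_0^\infty\!\lambda^2e^{-\lambda(t+\tau)}\D\lambda,
\end{equation}
for which $\Delta m_\rf=\tau$. We write $L=\ln(1/\tau)$.

\section{Methods}\label{sec:methods}

Below $\|\cdot\|$ is the $L^1(0,\infty)$ norm of a function or the total variation of a measure on $[0,\infty)$. The norm of a Laplace transform means the norm of its original, so it is submultiplicative. The letter $C$ denotes absolute positive constants, and $a\sim b$ means $a/b\to1$.

\subsection{Accuracy of approximations}

The error measure of Ref.~\cite{WS} and its optimal value are
\begin{equation}
\sigma=\|\rho-\rho_\rf\|,\qquad E_N(\tau)=\inf\sigma,
\end{equation}
where the infimum runs over all $N$-mode schemes. Since $\sigma$ depends on the kernel nonlinearly, we introduce the loss function
\begin{equation}
J=\|\ell\|,\qquad\tilde\ell(s)=\frac{\zeta_\rf(s)-\zeta(s)}{(1+s)^2}.
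\end{equation}
With $B(t)=te^{-t}$ and $*$ denoting convolution,
\begin{equation}\label{eq:ell}
\ell=B*(K_\rf-K)-\gamma B+(1-m)B'.
\end{equation}

Put $D=\zeta/(1+s)-1$ and $\epsilon=\|D\|$, and define $D_\rf$ and $\epsilon_\rf$ in the same way. Then
\begin{equation}\label{eq:identity}
\tilde\ell=(1+D)(1+D_\rf)(\tilde\rho-\tilde\rho_\rf).
\end{equation}
The function $[\tilde K(0)-\tilde K(s)]/s$ is the transform of $\int_t^\infty K\,\D u$ and has norm $\Delta m$, while $\|s/(1+s)\|=2$. Hence
\begin{equation}\label{eq:eps}
\epsilon\le|\zeta(0)-1|+2|m-1|+2\Delta m,
\end{equation}
and $\epsilon_\rf\le2\Delta m_\rf<1$. If $\epsilon<1$, both factors in Eq.~(\ref{eq:identity}) can be inverted by Neumann series, which gives
\begin{equation}\label{eq:twosided}
\frac{J}{(1+\epsilon)(1+\epsilon_\rf)}\le\sigma\le\frac{J}{(1-\epsilon)(1-\epsilon_\rf)}.
\end{equation}
For example, at $\tau=0.01$ the ratio $J/\sigma$ is within $4.1\%$ of unity for every ordinary embedding with $\zeta(0)=1$ and $\Delta m=\tau$.

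To bound $E_N$ from below we must also control schemes whose $\Delta m$ is not small. Appendix \ref{app:loss} shows that every scheme satisfies
\begin{equation}\label{eq:apriori}
\epsilon\le C\sqrt{\sigma+\Delta m_\rf}\quad\text{if }\ \sigma+\Delta m_\rf\le1/12.
\end{equation}
For short memory, minimizing $\sigma$ is therefore reduced to minimizing $J$.

\subsection{Running mass correction}

The number $\Delta m$ is the initial value of the function
\begin{equation}
G(t)=\int_t^\infty(u-t)K(u)\,\D u,
\end{equation}
which we call the running mass correction. It satisfies $G''=K$ and $\zeta(s)=\zeta(0)+m^*s+s^2\tilde G(s)$. Set
\begin{equation}
g=G_\rf-G,\qquad q=\int_0^1g(t)\,\D t.
\end{equation}
In Appendix \ref{app:loss} we derive the decomposition
\begin{multline}\label{eq:decomp}
\ell=[1-q-\zeta(0)]B+[m_\rf^*-2q-m^*]B'\\+g\one+r,
\end{multline}
where $\one$ is the indicator of $0<t<1$ and
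\begin{equation}\label{eq:rem}
\begin{split}
\|r\|&\le4R[K_\rf-K],\\
R[k]&=\int_0^\infty\min(u,u^3)\,|k(u)|\,\D u.
\end{split}
\end{equation}
The first two terms in Eq.~(\ref{eq:decomp}) vanish under the matching conditions
\begin{equation}\label{eq:match}
\zeta(0)=1-q,\qquad m^*=m_\rf^*-2q.
\end{equation}
Up to the remainder $r$, the error is then the $L^1(0,1)$ distance between the two running mass corrections.

\section{Results}\label{sec:results}

For the kernel (\ref{eq:Kref}) we have
\begin{equation}\label{eq:Gref}
G_\rf(t)=\frac{\tau^2}{t+\tau},\qquad R[K_\rf]\le4\tau^2.
\end{equation}
Every logarithmic time scale between $\tau$ and $1$ thus contributes equally to the error. We first determine what mass matching achieves, then find the optimal embedding, and then discuss its cost. All asymptotic statements refer to $\tau\to0$.

\subsection{Mass matching vs retuned friction}

Consider schemes with $\zeta(0)=1$, $m=1+O(\tau)$ and $\int_0^\infty t^2K\,\D t=O(\tau^2)$. They include the white noise approximation, the effective mass approach and every normalized embedding of \emph{fixed shape}, $K(t)=\tau^{-1}k(t/\tau)$. The family used in Ref.~\cite{WS} is of this kind when $N$ and the ratios of the relaxation times to $\tau$ are held fixed.

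For such schemes $\epsilon=O(\tau)$, while $\|G\|$ and $R[K]$ are $O(\tau^2)$. With $w=-B-2B'=(t-2)e^{-t}$, Eq.~(\ref{eq:decomp}) becomes
\begin{equation}
\ell=(m_\rf^*-m^*)B'+G_\rf\one+\tau^2L\,w+O(\tau^2)
\end{equation}
in norm. Since $\|B'\|=2/e$, we obtain
\begin{equation}\label{eq:first}
\sigma=\frac2e\,|m^*_\rf-m^*|+O(\tau^2L).
\end{equation}
For an ordinary embedding $|m_\rf^*-m^*|$ is the loss $I_{\rm em}=|\Delta m_\rf-\Delta m|$ proposed in Ref.~\cite{WS}. Equation (\ref{eq:first}) proves, for short memory, the correspondence observed there and supplies its coefficient.

Now let the masses be matched. Splitting the integral at $t=1/L$ gives $\int_0^1\min(G_\rf,\tau^2L|w|)\,\D t=O(\tau^2\ln L)$. The norms of $G_\rf\one$ and $\tau^2Lw$ therefore add at leading order. As $\|w\|=1+2e^{-2}$,
\begin{equation}\label{eq:matched}
\sigma\sim2(1+e^{-2})\,\tau^2L.
\end{equation}
A mass-matched embedding of fixed shape, however many modes it has, is asymptotically no better than the effective mass approach. This accounts for their nearly equal errors at $N=1$ in Ref.~\cite{WS}.

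The conditions (\ref{eq:match}) remove the term containing $w$, and they require no auxiliary variable. With $q=\tau^2\ln(1+1/\tau)$ they give the retuned equation
\begin{equation}\label{eq:retuned}
(1-\tau-2q)\,\dot v+(1-q)\,v=\sqrt{1-q}\;\xi(t),
\end{equation}
where $\langle\xi(t)\xi(u)\rangle=2\delta(t-u)$. By Eqs.~(\ref{eq:decomp})--(\ref{eq:Gref}) it has $|J-q|\le16\tau^2$, so
\begin{equation}\label{eq:retunederr}
\sigma=\tau^2[L+O(1)].
\end{equation}
Correcting both the decay rate and the amplitude in this way is related to the generator and slippage matrix of Ref.~\cite{Brandner}. A second-order mass correction was derived in Ref.~\cite{WLS2}. The kernel (\ref{eq:Kref}), however, has neither an exponential bound nor a second moment.

\subsection{Optimal embedding}

In the variable $x=\ln t$, each function $\lambda te^{-\lambda t}$ is a translate of the probability density
\begin{equation}
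\varphi(x)=\exp(x-e^x).
\end{equation}
A geometric ladder with $\nu$ modes per unit of $x$ thus approximates $1/t$ with the mean relative error
\begin{equation}\label{eq:Phi}
\Phi(\nu)=\min_{c\ge0}\ \nu\!\int_0^{1/\nu}\Big|1-c\sum_{j\in\mathbb Z}\varphi(x+j/\nu)\Big|\,\D x.
\end{equation}
We put $\Phi(0)=1$. Appendix \ref{app:Phi} shows that $\ln\Phi$ is uniformly continuous on $[0,\infty)$ and that
\begin{equation}\label{eq:Phiasym}
\begin{gathered}
1-2\pi\nu\le\Phi(\nu)\le1,\\
\Phi(\nu)\sim8\sqrt\nu\,e^{-\pi^2\nu}\quad(\nu\to\infty).
\end{gathered}
\end{equation}
Our main result is that no other choice of modes does better.

\begin{theorem}\label{thm:main}
For the kernel (\ref{eq:Kref}), let $\tau\to0$ and let $N=N(\tau)\ge0$ satisfy $N/L^{3/2}\to0$. Then
\begin{equation}\label{eq:main}
E_N(\tau)\sim\tau^2L\,\Phi(N/L).
\end{equation}
For $N\ge1$ this value is attained asymptotically by ordinary embeddings. If in addition $N/L\to\infty$, then
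\begin{equation}\label{eq:large}
E_N(\tau)\sim8\tau^2\sqrt{NL}\;e^{-\pi^2N/L}.
\end{equation}
\end{theorem}

For the lower bound we test $\ell$ against a function whose Laplace transform is nonnegative and vanishes at the fitted rates. Tests of this type are also used in Ref.~\cite{Darrow}. The exact constant comes from the following choice, justified in Appendix \ref{app:extremal}.

\begin{lemma}\label{lem:test}
Let $0<a<b$, $\Lambda=\ln(b/a)$, and let $n\ge1$ distinct real numbers be given. There is a step function $\psi:[a,b]\to\{-1,1\}$ such that $\Psi(\lambda)=\int_a^b\psi(t)e^{-\lambda t}\D t$ is nonnegative on the real line, has double zeros at the given numbers, and satisfies
\begin{equation}
\int_0^\infty\Psi(\lambda)\,\D\lambda=\int_a^b\psi(t)\frac{\D t}{t}\ge\Lambda\,\Phi(n/\Lambda).
\end{equation}
\end{lemma}

\emph{Lower bound in Theorem \ref{thm:main}.} As $J$ is continuous in the rates, we may assume that $1,\lambda_1,\dots,\lambda_N$ are distinct. Fix $T>0$. Apply Lemma \ref{lem:test} on $[\tau,\tau+T]$ to these $N+1$ numbers, each decreased by $1/2$. Define $f(t)=e^{(t-T)/2}\psi(t+\tau)$ for $0<t<T$ and $f=0$ otherwise. Then $|f|\le1$ and
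\begin{equation}
\tilde f(\lambda)=e^{-(T+\tau)/2}\,e^{\lambda\tau}\,\Psi(\lambda-\tfrac12).
\end{equation}
The double zero at $\lambda=1$ makes $f$ orthogonal to $e^{-t}$, $B$ and $B'$. Moreover,
\begin{equation}
B*e^{-\lambda t}=\frac{e^{-\lambda t}-e^{-t}+(\lambda-1)te^{-t}}{(\lambda-1)^2},
\end{equation}
so the integral of $f$ against this function is $\tilde f(\lambda)/(\lambda-1)^2$. It vanishes at every $\lambda_i$. Only the reference kernel survives in Eq.~(\ref{eq:ell}), and Eq.~(\ref{eq:Kref}) yields
\begin{equation}
J\ge\int_0^T\! f\ell\,\D t=\tau^2e^{-\frac{T+\tau}{2}}\!\int_0^\infty\!\frac{\lambda^2\,\Psi(\lambda-\frac12)}{(\lambda-1)^2}\,\D\lambda.
\end{equation}
The integrand is nonnegative, and $\lambda^2\ge(\lambda-1)^2$ for $\lambda\ge1/2$. Hence, with $\Lambda=\ln(1+T/\tau)$,
\begin{equation}\label{eq:lower}
J\ge\tau^2e^{-(T+\tau)/2}\,\Lambda\,\Phi\!\left(\frac{N+1}{\Lambda}\right).
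\end{equation}
This inequality holds for every scheme and all $\tau$, $T$ and $N$.

Take $T=1/L$. Then $\Lambda=L-\ln L+o(1)$ and $(N+1)/\Lambda-N/L\to0$. By the uniform continuity of $\ln\Phi$, the right side of Eq.~(\ref{eq:lower}) is asymptotic to $\tau^2L\Phi(N/L)$. A scheme with $\sigma>\tau^2L$ already exceeds this value. For all others, Eqs.~(\ref{eq:twosided}) and (\ref{eq:apriori}) give $\sigma=J[1+O(\sqrt\tau)]$ uniformly. This proves the lower bound.

\emph{Upper bound in Theorem \ref{thm:main}.} For $\nu>0$ let $c$ be a minimizer in Eq.~(\ref{eq:Phi}), abbreviate $\Phi=\Phi(\nu)$, and put
\begin{equation}\label{eq:M}
\begin{gathered}
M(x)=1-c\sum_{j\in\mathbb Z}\varphi(x+j/\nu),\\
\mu=\max(|M|+|M'|+|M''|),\qquad\tau'=(1+2\mu)\tau.
\end{gathered}
\end{equation}
We use the ordinary embedding
\begin{equation}\label{eq:ladder}
K(t)=c\tau^2\sum_j\lambda_j^3e^{-\lambda_j(t+\tau')}+\frac{\gamma_{\rm e}}{\tau_{\rm e}}e^{-t/\tau_{\rm e}},
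\end{equation}
where $\lambda_j=e^{j/\nu}$ is restricted to
\begin{equation}\label{eq:window}
\Phi\le\lambda_j\le X/\tau,\qquad X=1+2\ln(1/\Phi).
\end{equation}
The sum has the functional form of the ansatz of Refs.~\cite{Goychuk,WS}. Its amplitude, shift and range are now prescribed, and one extra mode restores the matching conditions. Let $\gamma_\lad$, $\Delta m_\lad$ and $G_\lad$ be the total friction, mass correction and running mass correction of the sum alone, and let $q_0=\int_0^1(G_\rf-G_\lad)\,\D t$. We set
\begin{equation}\label{eq:extra}
\gamma_{\rm e}=1-q_0-\gamma_\lad,\quad\ \gamma_{\rm e}\tau_{\rm e}=\tau+2q_0-\Delta m_\lad.
\end{equation}

Appendix \ref{app:ladder} proves the following for all sufficiently small $\tau$, uniformly in $\nu$. The parameters $\gamma_{\rm e}$ and $\tau_{\rm e}$ are positive, the number of modes is at most $\nu L+C_1(1+\nu^2)$ with an absolute constant $C_1$, and
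\begin{equation}\label{eq:upper}
\sigma\le\tau^2\Phi(\nu)\,[L+C(1+\nu^2)].
\end{equation}

Given $N$, put $\nu_0=N/L$ and $\nu=\nu_0-C_1(1+\nu_0^2)/L$. Our assumption means $\nu_0^2/L\to0$, so $\nu-\nu_0\to0$. If $\nu>0$, the kernel (\ref{eq:ladder}) has at most $N$ modes and Eq.~(\ref{eq:upper}) is the required bound. Along values of $\tau$ with $\nu\le0$ we have $\Phi(\nu_0)\to1$, and Eq.~(\ref{eq:retunederr}) suffices. If $N\ge1$, one may instead keep only the extra mode, defined by Eq.~(\ref{eq:extra}) with an empty sum. It has $\gamma_{\rm e}\sim1$ and $\tau_{\rm e}\sim\tau$, and Eq.~(\ref{eq:decomp}) again gives $\sigma=\tau^2[L+O(1)]$. This completes the proof.

\subsection{The cost of improving on a memoryless equation}

In the implementation of Ref.~\cite{WS}, one time step takes $115$ primitive operations for the effective mass approach and $41+99N$ for an embedding. Equation (\ref{eq:retuned}) differs from the former only in its constant coefficients, so it is no more expensive. By Theorem \ref{thm:main}, reducing its error by the factor $\Phi(\nu)$ is achieved with about $99\nu L$ operations, and any fixed reduction requires $N$ to grow at least in proportion to $L$.

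One might hope to avoid this growth by using oscillating modes, negative amplitudes or coupled auxiliary variables. The next theorem, proved in Appendix \ref{app:complex}, rules this out.

\begin{theorem}\label{thm:complex}
Let $\rho(t)=\mathbf a^{\mathsf T}e^{At}\mathbf b$, where $A$ is any real $n\times n$ matrix and $\mathbf a,\mathbf b$ are real vectors. For the kernel (\ref{eq:Kref}) and sufficiently small $\tau$,
\begin{equation}
\|\rho-\rho_\rf\|\ge\tau^2L\left[1-C\left(\frac{n+1}{L}\right)^{1/4}\right].
\end{equation}
\end{theorem}

The VACF of every stationary linear Markovian model with $n$ variables has this form. Thus Eq.~(\ref{eq:retuned}) is asymptotically optimal among all such models with $n=o(L)$.

\subsection{Faster decaying kernels}

The factor $L$ comes from the divergent second moment of the kernel (\ref{eq:Kref}). When that moment is finite, the error is concentrated at times of order $\tau$, and the optimization reduces to a fit that does not depend on $\tau$.

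\begin{theorem}\label{thm:general}
Let $K_\rf(t)=\tau^{-1}k(t/\tau)$ with $k\ge0$, $\int_0^\infty k\,\D u=1$ and $\int_0^\infty u^2k\,\D u<\infty$. Let $G_1$ be the running mass correction of $k$. For every fixed $N\ge0$, the ratio $E_N(\tau)/\tau^2$ tends to
\begin{equation}
d_N=\min\int_0^\infty\Big|G_1(u)-\sum_{i=1}^N\frac{\gamma_i}{z_i}e^{-z_iu}\Big|\,\D u,
\end{equation}
where the minimum is over $z_i>0$ and $\gamma_i\ge0$ with $\sum_i\gamma_i\le1$.
\end{theorem}

The proof is in Appendix \ref{app:general}. Since the minimum is attained, $d_N>0$ unless $k$ is itself a sum of at most $N$ exponentials.

For the effective mass approach, Eq.~(\ref{eq:decomp}) gives $\ell=G_\rf\one+qw+o(\tau^2)$ with $q\sim d_0\tau^2$. The first term concentrates at $t\to0$, so $\sigma\sim2(1+e^{-2})d_0\tau^2$. The gain from the conditions (\ref{eq:match}) is therefore the same factor as for the kernel (\ref{eq:Kref}). A fixed number of modes can lower the coefficient further, but it cannot change the order $\tau^2$ unless it reproduces the kernel exactly.

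\section{Conclusions}\label{sec:concl}

We have determined the accuracy limit of Markovian embedding for a free Brownian particle with short memory.

Firstly, the mass-matching rule of Ref.~\cite{WS} removes exactly the first-order error. Beyond that order the object to be fitted is the whole function $G(t)$, and the friction and mass should be adjusted by Eq.~(\ref{eq:match}). Even without auxiliary variables this gains a factor $2(1+e^{-2})$.

Secondly, for the benchmark power-law kernel the least error is asymptotic to $\tau^2L\Phi(N/L)$. When $N$ is at least of order $L$, it is attained by a geometric ladder with logarithmic spacing asymptotic to $L/N$, so a search over the rates brings no gain at leading order.

Thirdly, improving on the retuned memoryless equation by any fixed factor takes at least of order $\ln(1/\tau)$ variables in any linear Markovian model.

These results have limits. They concern the VACF of a free particle, and the exact law (\ref{eq:main}) is proved for real rates and $N=o(L^{3/2})$. Our bounds on its relative corrections decay only logarithmically in $\tau$. At moderate values such as $\tau=0.01$ one should therefore rely on the non-asymptotic estimates (\ref{eq:twosided}), (\ref{eq:rem}) and (\ref{eq:lower}). Whether oscillating modes can lower $\Phi(\nu)$ for $\nu>0$ remains open.

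\appendix

\section{Estimates for the loss function}\label{app:loss}

\subsection{Proof of Eq.~(\ref{eq:apriori})}

Let $\sigma_0=\|\rho-e^{-t}\|$. Since $\|\rho_\rf-e^{-t}\|\le\epsilon_\rf/(1-\epsilon_\rf)$, we have $\sigma_0\le3(\sigma+\Delta m_\rf)\le1/4$. Thus $\tilde\rho(0)\ge3/4$ and $\tilde\rho(1)\ge1/4$, which give $\gamma+\|K\|\le4/3$ and $m\le4$.

The original of $D$ is $(m-1)\delta+d$, where $\delta$ is the unit mass at $0$ and
\[
d=(\gamma-m)e^{-t}+e^{-t}*K.
\]
As $d'=K-d$, the quantities $\epsilon$, $\|d\|$ and $\|d'\|$ are at most $C$. Let $u$ be the original of
\[
\frac{D}{1+s}=(1+D)\Big(\frac1{1+s}-\tilde\rho\Big).
\]
Then $\|u\|\le C\sigma_0$. Also $u(0)=m-1$ and $u'+u=d$, so $\|u''\|\le C$.

Taylor's formula gives $\|u'\|\le2\|u\|/h+h\|u''\|/2$ for every $h>0$. Choosing $h=\sqrt{\sigma_0}$, we find $\|u'\|\le C\sqrt{\sigma_0}$. Finally,
\[
\epsilon=|u(0)|+\|u'+u\|\le2\|u'\|+\|u\|\le C\sqrt{\sigma_0}.
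\]

\subsection{Proof of Eqs.~(\ref{eq:decomp}) and (\ref{eq:rem})}

The original of $s^2/(1+s)^2$ is $\delta+w$ with $w=-B-2B'$. Hence
\[
\ell=[1-\zeta(0)]B+(m^*_\rf-m^*)B'+g+w*g.
\]
This is Eq.~(\ref{eq:decomp}) with $r=g+w*g-g\one-qw$.

The remainder is linear in $K_\rf-K$. It is therefore enough to bound its value $r_u$ for a unit mass at time $u$, for which $g(t)=\max(u-t,0)$. We extend $B$ and $w$ by zero to negative times.

For $u\le1$,
\[
r_u(t)=\int_0^u(u-y)[w(t-y)-w(t)]\,\D y.
\]
The total variation of $w$ is $4+2e^{-3}<5$, so $\|r_u\|\le5u^3/6$. For $u>1$,
\[
r_u=B(\cdot-u)-B+uB'-(u-t)\one-(u-\tfrac12)w,
\]
so $\|r_u\|\le(4/e+2+2e^{-2})u<4u$. Integration against $|K_\rf-K|$ gives Eq.~(\ref{eq:rem}).

\section{Properties of $\Phi$}\label{app:Phi}

Write $P(x)=\sum_j\varphi(x+j/\nu)$. We have $|1-y|=1+y-2\min(y,1)$ for $y\ge0$. Moreover, $\min(cP,1)\le\sum_j\sqrt{c\varphi(x+j/\nu)}$ and $\int\sqrt\varphi\,\D x=\sqrt{2\pi}$. It follows that
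\[
\nu\int_0^{1/\nu}|1-cP|\,\D x\ge1+\nu\big(c-2\sqrt{2\pi c}\big)\ge1-2\pi\nu.
\]
The choice $c=0$ gives $\Phi\le1$, so every minimizer has $c\le8\pi$. Averaging $M$ gives $|1-c\nu|\le\Phi$. Thus
\begin{equation}\label{eq:cbound}
c\le\min(8\pi,2/\nu).
\end{equation}
For $\nu>0$ the function $\Phi$ is the minimum of a jointly continuous function over $c\in[0,8\pi]$, so it is continuous. Continuity at $0$ follows from the bounds just obtained.

Since $\int\varphi(x)e^{-i\xi x}\D x=\Gamma(1-i\xi)$, Poisson summation gives
\[
P(x)/\nu=1+\sum_{k\ne0}\Gamma(1-2\pi ik\nu)\,e^{2\pi ik\nu x}.
\]
In particular $P$ is not constant, and so $\Phi>0$. From $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, the first harmonic has amplitude $\alpha\sim4\pi\sqrt\nu\,e^{-\pi^2\nu}$ as $\nu\to\infty$. The sum of the higher harmonics and its first two derivatives are $o(\alpha)$.

The choice $c=1/\nu$ gives $\Phi\le[2/\pi+o(1)]\alpha$. Hence $c\nu\to1$ for a minimizer, and for some phase $\theta$,
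\[
M(x)=1-c\nu-\alpha\cos(2\pi\nu x+\theta)+o(\alpha).
\]
Adding a constant cannot lower the mean modulus of a cosine. Therefore $\Phi\sim2\alpha/\pi$, which completes the proof of Eq.~(\ref{eq:Phiasym}). Together with continuity and positivity, this asymptotic formula shows that $\ln\Phi$ is uniformly continuous. It also gives
\begin{equation}\label{eq:mu}
\begin{gathered}
\ln(1/\Phi)\le C(1+\nu),\\
\Phi\le\mu\le C(1+\nu^2)\Phi,\qquad\mu\le C.
\end{gathered}
\end{equation}
For large $\nu$ the upper bounds on $\mu$ follow from the Fourier series. For bounded $\nu$ they follow from $c\le8\pi$, because $P$, $P'$ and $P''$ are then bounded and $\Phi$ is bounded away from zero.

\section{Proof of Lemma \ref{lem:test}}\label{app:extremal}

We use three classical results.

(i) \emph{Hobby--Rice theorem} \cite{HR}. Given $k$ integrable real functions on an interval, there is a step function with values $\pm1$ and at most $k$ sign changes that is orthogonal to all of them.

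(ii) \emph{Descartes' rule for Laplace integrals} \cite{PS}. The number of real zeros of $\int_a^b\psi(t)e^{-\lambda t}\D t$, counted with multiplicity, does not exceed the number of sign changes of $\psi\not\equiv0$.

(iii) \emph{John's multiplier rule} \cite{John}. Suppose that a smooth function $F$ of finitely many variables has a local minimum under constraints $U_y\ge0$, where $y$ ranges over a compact set and $U_y$, $\nabla U_y$ are jointly continuous. Then $\kappa_0\nabla F=\sum_i\kappa_i\nabla U_{y_i}$ for finitely many active constraints, with nonnegative multipliers that are not all zero.

\subsection{Counting zeros on a circle}

For $\Lambda$-periodic objects let $S$ count cyclic sign changes per period, and let $Z$ count zeros per period with multiplicity. For a measure, $S$ is the least number of arcs, possibly single points, on which it is alternately nonnegative and nonpositive, with $S=0$ if it has one sign. Every nonzero periodic real measure $\omega$ satisfies
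\begin{equation}\label{eq:cvd}
Z(\varphi*\omega)\le S(\omega),
\end{equation}
and the same holds with $\varphi(-x)$ in place of $\varphi(x)$. This is the cyclic variation diminishing property \cite{MSW}. We recall the argument, since we need multiplicities.

The function $F=\varphi*\omega$ is analytic, and it is nonzero because $\Gamma$ has no zeros. By the Weierstrass product for $\Gamma(1-i\xi)$, convolution with $\varphi$ is a limit of products of translations and of the operators $(1-\partial_x/k)^{-1}$, $k=1,2,\dots$. Rolle's theorem, applied after multiplication by $e^{-kx}$, shows that none of these operators increases $S$. Weak limits do not increase $S$ either. Hence $F_p=\prod_{k\le p}(1-\partial_x/k)F$ satisfies $S(F_p)\le S(\omega)$ for every $p$.

Now mark the zeros of $F$ with their multiplicities. Each factor $1-\partial_x/k$ lowers every marked multiplicity by one and produces a sign change between any two consecutive marked points. Mark each of these new points once. The total marked multiplicity remains $Z(F)$, and after finitely many steps all marked points are new sign changes. Thus $Z(F)\le S(F_p)$ for large $p$, which proves Eq.~(\ref{eq:cvd}).

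\subsection{The periodic problem}

The next lemma is a dual form of the optimality of equidistant nodes for periodic quadrature with variation diminishing kernels \cite{Motornyi,Zhensykbaev,Babenko}. Comparing an extremal function with its translates is a standard device in that field. We include a full proof of the form needed here. Angle brackets denote the mean over a period.

\begin{lemma}\label{lem:per}
Let $\chi$ be $\Lambda$-periodic with values $\pm1$ and at most $2n$ jumps per period. If $U(y)=\int_{\mathbb R}\chi(x)\varphi(x-y)\,\D x\ge0$ for all $y$, then $\langle\chi\rangle\ge\Phi(n/\Lambda)$.
\end{lemma}

\emph{Step 1: structure of a minimizer.} The admissible functions form a compact set in $L^1$ of a period, so we may take $\chi$ to minimize $\langle\chi\rangle$. It is not constant, since $-1$ is inadmissible and $+1$ can be improved by inserting a short negative arc. Let it have $2p$ jumps, $1\le p\le n$. Note that $\langle\chi\rangle=\langle U\rangle>0$.

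Apply (iii) with the jump positions as variables. We obtain $\kappa_0\ge0$ and a periodic measure $\omega\ge0$, supported on zeros of $U$ and not vanishing together with $\kappa_0$, such that $W=\kappa_0-\varphi*\omega$ is zero at every jump of $\chi$. As $\varphi>0$, both $\kappa_0$ and $\omega$ are nonzero. We normalize $\kappa_0=1$.

The zeros of $U$ have even multiplicity, so by Eq.~(\ref{eq:cvd}) there are at most $p$ of them per period. Therefore
\[
2p\le Z(W)\le S(\D x-\omega)\le2p.
\]
It follows that $\omega$ has exactly $p$ atoms per period, located at all the zeros of $U$. It also follows that the zeros of $W$ are simple and coincide with the jumps of $\chi$. Since $U$ vanishes on the support of $\omega$, we have $\langle\chi W\rangle=\langle\chi\rangle>0$. Hence
\begin{equation}\label{eq:sign}
\chi=\operatorname{sgn}W,\qquad\langle\chi\rangle=\langle|W|\rangle.
\end{equation}

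\emph{Step 2: comparison with translates.} Let a superscript $\theta$ denote translation by $\theta$, and suppose that $W\ne W^\theta$. Then $\chi\ne\chi^\theta$ as well. Otherwise $\omega$ and $\omega^\theta$ would have the same $p$ support points while $W-W^\theta$ had $2p$ zeros, contrary to Eq.~(\ref{eq:cvd}). We claim that
\begin{multline*}
Z(W-W^\theta)\le S(\omega-\omega^\theta)\le Z(U-U^\theta)\\
\le S(\chi-\chi^\theta)\le S(W-W^\theta).
\end{multline*}
The first and third inequalities are Eq.~(\ref{eq:cvd}). The fourth holds because, by Eq.~(\ref{eq:sign}), $W-W^\theta$ has the sign of $\chi-\chi^\theta$ wherever the latter is nonzero.

For the second, note that $U-U^\theta\le0$ at positive atoms of $\omega-\omega^\theta$, where $U=0$. Likewise $U-U^\theta\ge0$ at negative atoms. A nonzero analytic periodic function that alternates weakly at $2k$ points has at least $2k$ zeros with multiplicity. To see this, perturb it by a small trigonometric polynomial that makes the alternation strict and apply Hurwitz's theorem.

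The chain shows that every zero of $W-W^\theta$ is simple. Consequently the pair $(W,W')$ takes the same value at $x$ and $x+\theta$ only if $\theta$ is a period of $W$.

\emph{Step 3: equal spacing.} Over a minimal period, $x\mapsto(W,W')$ therefore traces a simple closed curve, and this curve avoids the origin. Each crossing of the axis $W=0$ is clockwise about the origin. The number of crossings is thus twice the modulus of the winding number, which is at most one for a simple closed curve.

So $W$ has exactly two zeros per minimal period, and that period is $\Lambda/p$. Convolution with $\varphi$ is injective, so $\omega$ has the same period. Its $p$ atoms are therefore equidistant and of equal weight. By Eqs.~(\ref{eq:Phi}) and (\ref{eq:sign}), $\langle\chi\rangle\ge\Phi(p/\Lambda)$.

\emph{Step 4: $p=n$.} Suppose $p<n$ and choose $y$ with $U(y)>0$. Add to $\omega$ a small periodic atom at $y$, and call the resulting function $W_1$. The derivative of $\langle|W_1|\rangle$ with respect to the new weight is $-U(y)/\Lambda$ at zero. Hence $\langle|W_1|\rangle<\langle\chi\rangle$ for a small weight.

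By (i) there is a sign function $\chi_1$ whose transform $U_1$ vanishes together with its derivative at all $p+1$ atoms. It has at most $2p+2$ sign changes inside a period, and hence at most $2p+2$ cyclic ones, because their number is even. By Eq.~(\ref{eq:cvd}), $U_1$ has exactly these double zeros. After a possible change of sign, $\chi_1$ is therefore admissible. But
\[
\langle\chi_1\rangle=\langle\chi_1W_1\rangle\le\langle|W_1|\rangle<\langle\chi\rangle,
\]
which contradicts minimality. Lemma \ref{lem:per} is proved.

\subsection{From the circle to the interval}

By (i), choose $\psi$ with at most $2n$ sign changes, orthogonal to $e^{-\lambda t}$ and $te^{-\lambda t}$ for the $n$ given values of $\lambda$. By (ii), these double zeros exhaust the real zeros of $\Psi$. We may therefore choose the sign so that $\Psi\ge0$.

Extend $\chi(x)=\psi(e^x)$ periodically from $[\ln a,\ln b)$. By the parity argument above, it has at most $2n$ jumps per period. With $\lambda=e^{-y}$,
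\[
\int_{\mathbb R}\chi(x)\varphi(x-y)\,\D x=\sum_{k\in\mathbb Z}\lambda e^{k\Lambda}\,\Psi(\lambda e^{k\Lambda})\ge0.
\]
Lemma \ref{lem:per} now gives $\int_a^b\psi\,\D t/t=\Lambda\langle\chi\rangle\ge\Lambda\Phi(n/\Lambda)$, which proves Lemma \ref{lem:test}.

\section{Error of the geometric embedding}\label{app:ladder}

All constants in this appendix are independent of $\nu$ and of small $\tau$.

\emph{The infinite ladder.} If all $j\in\mathbb Z$ are retained in the sum in Eq.~(\ref{eq:ladder}), its running mass correction $G_\infty$ satisfies
\begin{gather*}
G_\infty=\tau^2\frac{1-M}{t+\tau'},\qquad-G_\infty'=\tau^2\frac{1-M+M'}{(t+\tau')^2},\\
K_\infty=G_\infty''=\tau^2\frac{2-2M+3M'-M''}{(t+\tau')^3},
\end{gather*}
where $M$ and its derivatives are evaluated at $\ln(t+\tau')$. Thus $|K_\rf-K_\infty|\le C\mu K_\rf$, and so $R[K_\rf-K_\infty]\le C\mu\tau^2$.

The integral of $|M|-\Phi$ over any interval is at most $C\mu$. Indeed, full periods contribute zero. A partial period contributes at most $\Phi$ if $\nu\ge1$. If $\nu<1$, it contributes at most $2c\le C\mu$, because $\big||M|-1\big|\le cP$ and $|1-\Phi|\le c\nu$. In addition, $\int_0^\infty[(t+\tau)^{-1}-(t+\tau')^{-1}]\,\D t\le2\mu$. Together these give
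\begin{equation}\label{eq:A}
\int_0^1|G_\rf-G_\infty|\,\D t\le\tau^2(L\Phi+C\mu).
\end{equation}

\emph{Truncation.} Equation (\ref{eq:cbound}) implies $c/(1-e^{-1/\nu})\le C$. A slow mode with $\lambda_j<\Phi\le1$ contributes at most $c\tau^2\lambda_j$ to each of four quantities: the friction, the mass correction, $\int_0^1G\,\D t$ and $R$. The sum over these modes is $O(\tau^2\Phi)$.

A fast mode with $z_j=\lambda_j\tau>X\ge1$ contributes to the same four quantities at most $cz_j^2e^{-z_j}$ times $1$, $\tau$, $\tau^2$ and $2\tau^2$, respectively. Moreover,
\[
\sum_{z_j>X}cz_j^2e^{-z_j}\le Ce^{-X/2}\sum_{z_j>X}\frac c{z_j}\le C\Phi.
\]
Hence Eq.~(\ref{eq:A}) and the bound on $R$ remain valid for the truncated sum. In particular $|q_0|\le C\mu\tau^2L$. By Eq.~(\ref{eq:mu}) the number of modes, including the extra one, is at most
\[
2+\nu[L+\ln(X/\Phi)]\le\nu L+C_1(1+\nu^2).
\]

\emph{The extra mode.} Evaluate $-G'_\infty$ and $G_\infty$ at $t=0$ and subtract the discarded modes. Both $\gamma_\lad$ and $\Delta m_\lad/\tau$ then lie between $1-C\mu$ and $(1+\mu)/(1+2\mu)$. Since $\mu\le C$ and $q_0/(\mu\tau)=O(\tau L)$, Eq.~(\ref{eq:extra}) gives
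\[
\mu/C\le\gamma_{\rm e}\le C\mu,\qquad\tau/C\le\tau_{\rm e}\le C\tau.
\]
The extra mode thus adds at most $2\gamma_{\rm e}\tau_{\rm e}^2\le C\mu\tau^2$ to $R$ and to $\int_0^1|g|\,\D t$. For the same reason $|q-q_0|\le C\mu\tau^2$.

The complete scheme has $\zeta(0)=1-q_0$ and $m^*=m_\rf^*-2q_0$. Equation (\ref{eq:decomp}) therefore yields $J\le\tau^2(L\Phi+C\mu)$. By Eq.~(\ref{eq:eps}), $\epsilon=O(\tau)$. The bound (\ref{eq:upper}) now follows from Eqs.~(\ref{eq:twosided}) and (\ref{eq:mu}).

\section{Proof of Theorem \ref{thm:complex}}\label{app:complex}

Let $\rho_0$ be the VACF of Eq.~(\ref{eq:retuned}), a single exponential. Equations (\ref{eq:identity}) and (\ref{eq:decomp}) give $\|\rho_0-\rho_\rf-G_\rf\one\|\le C\tau^2$. Define $Q(t)=\tau^{-2}(\rho_0-\rho)(t-\tau)$ and
\[
Y(t)=\frac1t-\Big|\frac1t-Q(t)\Big|,\qquad V=\int_\tau^1Y(t)\,\D t.
\]
Then $\|\rho-\rho_\rf\|\ge\tau^2(L-V-C)$, so it suffices to prove $V\le C(n+1)^{1/4}L^{3/4}$. We may assume $V>0$, which implies $\int_\tau^1|Q|\,\D t\le2L$. Note that $Y\le\min(1/t,Q)$.

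For $\tau\le a\le1/4$ let $u_a=a^{-1/2}\mathbf 1_{[a,2a]}$ and $v_a=\int(u_a*u_a)Y\,\D t$. Then $v_a\le1$. By scaling, $\int_0^\infty(u_a*u_a)(t)\,\D a/a$ equals a constant $\kappa>0$. Restricting $a$ to $[\tau,1/4]$ lowers this integral only for $t<4\tau$ or $t>1/2$. Since $Y\le1/t$,
\[
\kappa V\le\int_\tau^{1/4}v_a\,\frac{\D a}{a}+C.
\]
Averaging over the offset $a_0$, we find a dyadic sequence $a_k=2^ka_0$ in $[\tau,1/4]$ with $V\le C(1+\sum_kv_k)$, where $v_k=v_{a_k}$. We keep only the indices with $v_k>0$.

Put $p_k=1+\int_{a_k}^{4a_k}|Q|\,\D t$, so that $\sum_kp_k\le CL$. Consider the symmetric matrix
\[
H_{jk}=\frac1{\sqrt{p_jp_k}}\iint u_{a_j}(t)\,Q(t+t')\,u_{a_k}(t')\,\D t\,\D t'.
\]
Its rank is at most $n+1$, because $Q(t+t')$ is a sum of $n+1$ products of a function of $t$ and a function of $t'$.

For $j\le k$ the function $u_{a_j}*u_{a_k}$ is supported in $[a_k,4a_k]$ and bounded by $2^{(j-k)/2}$. Hence $H_{jk}^2\le2^{j-k}p_k$ and $\sum_{j,k}H_{jk}^2\le CL$. It follows that $\operatorname{tr}H\le C\sqrt{(n+1)L}$.

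On the other hand, $Q\ge Y$ gives $H_{kk}\ge v_k/p_k$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_kv_k\Big)^2\le\sum_k\frac{v_k}{p_k}\,\sum_kv_kp_k\le CL\sqrt{(n+1)L},
\]
which is the required estimate.

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

At first we read the minimum in $d_N$ as an infimum. Here $G_\rf(t)=\tau G_1(t/\tau)$, and $G_1$ is integrable.

\emph{Upper bound.} By continuity it suffices to consider parameters with $\sum_i\gamma_i<1$. Take $\lambda_i=z_i/\tau$ and $c_i=\gamma_i\lambda_i$, and determine $\gamma$ and $m$ from Eq.~(\ref{eq:match}). Since $q=O(\tau^2)$, both are positive for small $\tau$, and $\epsilon=O(\tau)$. Dominated convergence gives $R[K_\rf-K]=o(\tau^2)$. Equations (\ref{eq:twosided}) and (\ref{eq:decomp}) then yield $\limsup E_N/\tau^2\le d_N$.

\emph{Lower bound.} Choose a sequence of schemes along which $\sigma/\tau^2\to d=\liminf E_N/\tau^2$. Then $\zeta(0)\to1$, and $J/\tau^2\to d$ by Eqs.~(\ref{eq:twosided}) and (\ref{eq:apriori}).

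The original of $(\zeta_\rf-\zeta)/s^2=(1+1/s)^2\tilde\ell$ is $g$ plus an affine function. Write it as $\tau[G_1-Q_\tau](t/\tau)$. For each $X>0$,
\[
\int_0^X|G_1-Q_\tau|\,\D u\le(1+X\tau)^2J/\tau^2.
\]
Furthermore $Q_\tau''=\sum_i\gamma_iz_ie^{-z_iu}$, with $z_i=\lambda_i\tau$, $\gamma_i=c_i/\lambda_i$ and $\sum_i\gamma_i\le\zeta(0)$.

The functions $Q_\tau$ are convex and locally bounded in $L^1$. Along a subsequence they therefore converge locally uniformly on $(0,\infty)$ to a function $Q$. We may also assume that each $\gamma_i$ converges and that each $z_i$ converges in $[0,\infty]$. The terms of $Q_\tau''$ with $z_i\to0$ or $z_i\to\infty$ vanish locally uniformly. Thus $Q$ is a sum admissible in the definition of $d_N$ plus an affine function.

Fatou's lemma gives $\int_0^\infty|G_1-Q|\,\D u\le d$, so the affine part is zero. Hence $d\ge d_N$. Combined with the upper bound, this proves the limit and shows that $Q$ attains the minimum.

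\end{document}
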